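\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\refb}[1]{(\ref{#1})}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\gcdg}{{\rm gcd}_g}

\begin{document}

\begin{center}
{\Large \bf Duality Invariant Twisted Dyon Spectrum\\[1ex]
in type II on $T^6$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{5.0ex}

\centerline{\bf Abstract} \bigskip

We find a duality invariant formula for the index of 1/8 BPS dyons in
type II string theory on $T^6$, twisted by a $\ZZ_2$ or $\ZZ_3$ symmetry
that preserves ${\cal N}=6$ supersymmetry. Together with the untwisted
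index, this gives the index in each eigenspace of the symmetry. The
formula holds under a primitivity condition on the charge vector, with no
restriction on the gcd of its {\bf 133} bilinear. It involves two further
discrete invariants, which contribute at the leading exponential order.

\vfill \eject

\baselineskip=18pt

The 1/8 BPS dyons of type II string theory on $T^6$ are counted by the
helicity trace $B_{14}$. When the quartic invariant $\Delta(q)$ of the
charge vector $q$ is positive, this index does not depend on the
moduli\cite{0803.1014}. Starting from the microscopic results of
\cite{9903163,0506151,0506228,0803.1014}, Sen\cite{0804.0651} wrote it as
an $E_{7(7)}(\ZZ)$ invariant divisor sum for charges with $\psi(q)=1$,
where $\psi(q)$ is the gcd of the {\bf 133} component of $q\otimes q$.

Finer information is available on subspaces of the moduli space where a
duality transformation $g$ of finite order is unbroken. There we can insert
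$g$ into the helicity trace and ask how it acts on the
microstates\cite{0911.1563}. Such twisted indices have mainly been studied
for symmetries that preserve 16 supercharges. The theory also has
symmetries of order two and three that preserve 24 supercharges, and these
are used to construct ${\cal N}=6$ vacua\cite{FK,2203.15130}. Their action
on the $T^4$ sigma model is known\cite{1403.2410}. Dyons of the $\ZZ_2$
orbifold were recently counted in \cite{2612.35619}, for a three parameter
family of charges with one Kaluza-Klein (KK) monopole and one five-brane.

In this paper we determine the index of the $T^6$ theory twisted by either
of these two symmetries, as a duality invariant function of the charges and
for arbitrary $\psi(q)$. This includes infinitely many families of orbits
that have no symmetric product description compatible with $g$. The new
content is the formula for $g\ne1$. We carry the case $g=1$ along, since
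the same steps apply and it is needed to separate the eigenspaces of $g$.

We use the description of the charge lattice given in
\cite{krut,1002.4223}. Let $\OO$ be the integral split octonions. With the
quadratic form $|\lambda|^2=\lambda\bar\lambda$ they form the Narain
lattice of $T^4$. For $3\times3$ hermitian matrices over $\OO$ we denote
the determinant by $N(A)$, the adjugate by $A^\#$ and the trace pairing by
$(A,B)$, and we set $A\times B=(A+B)^\#-A^\#-B^\#$. A charge vector is
$q=(\alpha,A,B,\gamma)$ with $\alpha,\gamma\in\ZZ$, and
\be \label{e1}
\Delta(q)=4(A^\#,B^\#)-4\alpha N(B)-4\gamma N(A)
-\big(\alpha\gamma-(A,B)\big)^2\, .
\ee
The following definitions enter the result.

\begin{enumerate}

\item
For $p=2$ or 3, let $\cO\subset\OO$ be a maximal order of the definite
quaternion algebra ramified at $p$. As a lattice it is $D_4$ or
$A_2\oplus A_2$. Its dual is $\cO^*=\pi^{-1}\cO$, where $\pi\in\cO$ has
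norm $p$. The orthogonal complement of $\cO$ in $\OO$ is a second copy of
$\cO$ with the sign of the norm reversed. Multiplying this copy by a unit
of order $p$ congruent to 1 modulo $\pi$ defines an automorphism $g$ of
$\OO$, which acts on $q$ entry by entry. This is the T-duality
transformation that rotates the left-movers of $T^4$ by $2\pi/p$ in two
planes. It has eigenvalues $\zeta^{\pm1}$, $\zeta=e^{2\pi i/p}$, on one of
the four doublets of supercharges, and fixes the other three. The invariant
charges are those with entries in $\cO$. For $g=1$ we put $\cO=\OO$, $p=1$
and $\zeta=1$.

\item
The BPS states of charge $q$ form the tensor product of a space
${\cal H}_q$ with the module generated by the 28 fermion zero modes. We
define
\be \label{e2}
d_g(q)=(-1)^{\Delta(q)+1}\, \Tr_{{\cal H}_q}\left[(-1)^F g\right]\, .
\ee
Thus $d_1(q)$ is the index $d(q)$ of \cite{0804.0651}. If $g\neq1$
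commutes with the supercharges preserved by the dyon, then 20 of the zero
modes are invariant. In this case $d_g$ is proportional to the tenth
helicity trace with $g$ inserted, and is protected.

The action of $g$ on the states could be modified by a character of the
charge lattice. We fix this freedom as follows. For $p=2$ the units
${\bf i}$ and ${\bf j}$ also define automorphisms with the same invariant
charges, and we take $g$ to be their commutator, in which the characters
cancel. For $p=3$ we require that $g^3=1$ and that $g$ commute with charge
conjugation. This fixes the phases on invariant charges, and makes the
traces real by CPT. Both choices are canonical, so $d_g$ is invariant under
the subgroup $G_g\subset E_{7(7)}(\ZZ)$ commuting with $g$. With these
choices $g$ acts trivially on the one dimensional Clifford vacuum of an
invariant half-BPS multiplet.

\item
For an invariant vector in a lattice on which $g$ acts, let $\gcdg$ be the
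gcd of the values taken on it by the $g$-invariant integral linear forms.
Summing a linear form over powers of $g$ shows that $\gcdg$ is either
$\gcd$ or $p\cdot\gcd$. Let $\wt q$ be the cubic covariant in the {\bf 56},
normalized as in \cite{0804.0651}. We use the invariants
\be \label{e3}
\psi=\gcd(q\otimes q)_{\bf 133}\, ,\qquad \chi=\gcd(q\wedge\wt q)
\ee
of that paper, together with the two $G_g$ invariants
\be \label{e4}
\psi_g=\gcdg(q\otimes q)_{\bf 133}\, ,\qquad
\chi_g=\gcdg(q\wedge\wt q)\, .
\ee

\item
Let $y=e^{2\pi iz}$, and let $\phi_{-2,1}=y-2+y^{-1}+\cdots$ and
$\phi_{0,1}=y+10+y^{-1}+\cdots$ be the standard weak Jacobi
forms\cite{EZ}. For a form $f$ of index one we write $c_f(4n-\ell^2)$ for
the coefficient of $e^{2\pi i(n\tau+\ell z)}$, and $\wh c$ for the
coefficients of $\phi_{-2,1}$. For $p=2,3$ we define two forms of weight
zero for $\Gamma_0(p)$:
\be \label{e5}
X=\phi_{-2,1}\sum_{\lambda\in\cO}e^{2\pi i\tau|\lambda|^2}\, ,\qquad
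Z={\phi_{0,1}-X\over p+1}\, .
\ee
We shall also need arguments $4n-\ell^2$ with $n\in p^{-1}\ZZ\setminus\ZZ$,
which we call fractional. On these $\wh c$ and $c_Z$ vanish, while $c_X$ is
extended by
\be \label{e6}
c_X(u)=\sum_{\lambda\in\cO}\wh c(u-4|\lambda|^2)
+{1\over p+1}\sum_{\lambda\in\cO^*\setminus\cO}\wh c(u-4|\lambda|^2)\, .
\ee
The units of $\cO$ permute transitively the $p+1$ non-zero classes of
$\cO^*/\cO$ with a given norm modulo 1. Thus the second term is the sum
over a single class.

\end{enumerate}

Our formula applies to $g$-invariant charge vectors that satisfy two
conditions:
\begin{enumerate}
\item $\Delta(q)>0$, and $g$ commutes with the supercharges preserved by
the dyon. (If it does not, there are 24 invariant zero modes and the tenth
helicity trace vanishes.)
\item $\gcdg(q)=1$. For $g=1$ this says that $q$ is primitive. For $g\ne1$
it holds for every primitive $q$ with $p^2\nmid\Delta(q)$, and for many
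others.
\end{enumerate}
Choose an invariant integral linear form $L$ with $L(q)=1$, and put
\be \label{e7}
\ell=L(\wt q)\, ,\qquad N={1\over4}(\Delta+\ell^2)\, .
\ee
Write each positive integer $k$ as $p^\kappa k'$ with $k'$ prime to $p$,
and let $v$ be the $p$-adic valuation. Set $h=4$ for $g=1$ and $h=2$ for
$g\ne1$, and define
\be \label{e8}
\nu(k)=\sum_{\delta:\ \delta|k',\ \delta|\psi,\ 2k'\delta|\chi,\
k'^2\delta|N}\delta^h\, ,
\ee
\be \label{e9}
m(k)=\min\left\{2\kappa-1,\ v(\psi\psi_g),\ v(\chi\chi_g/4)-2\kappa+1,\
2v(N)-4\kappa+2\right\}\, .
\ee
Then for $g\ne1$ the twisted index is
\be \label{e10}
d_g(q)={\sum_{k|\ell}}'\ k\,\nu(k)\left[c_X\Big({\Delta\over k^2}\Big)
+{p\,\big(1-(-p)^{m(k)}\big)\over p+1}\,
c_Z\Big({\Delta\over k^2}\Big)\right]\, ,
\ee
where the prime means that terms with $\kappa\ge1$ and $m(k)<0$ are
omitted. For $\kappa=0$ we have $m=-1$, and the bracket is $c_X+c_Z$. For
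$g=1$ the corresponding formula is
\be \label{e11}
d_1(q)=\sum_{k|\ell}k\,\nu(k)\,\wh c(\Delta/k^2)\, .
\ee
A divisor sum with the same conditions as \refb{e8} appears in the
conjecture of \cite{1506.00841} for curve counting on abelian threefolds.
The index of the states with $g=\zeta^j$ is
$(-1)^{\Delta+1}\big(d_1+d_g\sum_{i=1}^{p-1}\zeta^{ij}\big)/p$.

These expressions do not depend on the choice of $L$. Changing $L$ shifts
$\ell$ by $t\chi_g$ and $N$ by $t\ell\chi_g/2+t^2\chi_g^2/4$, with
$t\in\ZZ$. This does not affect the conditions in \refb{e8}. It also does
not affect the inequality $m\ge j$ for $j\ge0$, since that inequality
implies $v(\chi_g/2)\ge\kappa+\lfloor j/2\rfloor$. In every term that
contributes, $k$ divides $\chi_g$, so the condition $k|\ell$ is preserved
too. All the other ingredients are manifestly invariant under $G_g$.

Besides U-duality, the derivation uses three physical inputs: the wall
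crossing formula, the counting of states in a symmetric product, and the
modular invariance of the elliptic genus of a wrapped string. We describe
each where it is needed. The remaining steps are exact arithmetic. The plan
is to verify the formula for $\Delta<0$ and for the symmetric products, and
then to reach all other charges by an induction based on modular
invariance. We denote the right hand side of \refb{e10} or \refb{e11} by
$d'_g$.

We first bring $q$ to a standard form. The group $G_g$ contains the
elementary matrices of $GL(3,\cO)$, acting on $A$ and $B$ in dual
representations. For hermitian $Y$ over $\cO$ it also contains
\be \label{e12}
\varphi(Y):\ q\to\big(\alpha,\ A+\alpha Y,\ B+A\times Y+\alpha Y^\#,\
\gamma+(B,Y)+(A,Y^\#)+\alpha N(Y)\big)\, ,
\ee
and the transformation $\varphi'(Y)$ obtained by exchanging the roles of
$(\alpha,A)$ and $(\gamma,B)$. Take a vector in the orbit of $q$ with the
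smallest positive $\alpha$, and let $E_i$ be the diagonal matrix units.
The maps $\varphi(E_i)$ and $\varphi'(E_i)$ generate an $SL(2,\ZZ)$ acting
on $(\alpha,A_{ii})$, so $\alpha|A_{ii}$. This remains true after applying
an elementary matrix, and hence $\alpha|\gcdg(A)$.

Now use \refb{e12} with diagonal $Y$ to set $A_{ii}=0$. Then
$\varphi'(E_i)$ preserves $\alpha$ and adds $B\times E_i$ to $A$, so
$\alpha|\gcdg(B)$. Since $\varphi'(E_1)$ also adds $\gamma$ to $B_{11}$,
the same argument applied to the transformed vector gives $\alpha|\gamma$.
Therefore $\alpha$ divides $\gcdg(q)=1$. After applying $\varphi(-A)$ we
have
\be \label{e13}
q=(1,0,-T,\ell)\, ,\qquad \Delta=4N(T)-\ell^2\, ,\qquad
\wt q+\ell q=2\big(0,\,T^\#,\,-\ell T,\,\ell^2-N(T)\big)\, .
\ee
The signs of $\ell$ and $\wt q$ are immaterial, so we may use this $\ell$
and $N=N(T)$ in \refb{e7}. The non-zero components of
$(q\otimes q)_{\bf 133}$ are $T$, $\ell$ and $T^\#$.

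In type IIB theory on $T^4\times S^1\times\wt S^1$, the vector \refb{e13}
describes one KK monopole associated with $\wt S^1$, carrying momentum
$\ell$ along $\wt S^1$ and momentum $-T_{11}$ along $S^1$. The entries
$T_{22}$ and $T_{33}$ are the NS 5-brane and fundamental string charges,
$T_{13}$ is the Narain charge on $T^4$, and $T_{12}$, $T_{23}$ are D-brane
charges. For diagonal $T$ with $N>0$, the four possible sign patterns
select the four doublets of supercharges. The three indefinite patterns are
permuted by $G_g$, so $g$ acts on the doublet selected by positive $T$. Our
first condition therefore says, for $g\ne1$, that $T$ is indefinite.

We shall need the classification of such matrices. At a prime $r$, a
hermitian matrix over $\cO\otimes\ZZ_r$ is equivalent to a sum of
$1\times1$ blocks $r^t$ and, if $r=p$, of $2\times2$ blocks with zero
diagonal and off-diagonal entry $\pi^{2t}$, where $t\in\ZZ+{1\over2}$.
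Counting the latter twice, we get exponents $t_1\le t_2\le t_3$ which
determine the local class\cite{jacob}. With $v(\pi)={1\over2}$, and the
valuation of a matrix defined as the least valuation of its entries,
\be \label{e14}
t_1=v_r(T)\, ,\qquad t_1+t_2=v_r(T^\#)\, ,\qquad t_1+t_2+t_3=v_r(N)\, .
\ee
At $r=p$, $\gcd$ rounds these valuations down and $\gcdg$ rounds them up.
Note also that
\be \label{e15}
t_1+t_2\notin\ZZ\quad\Longrightarrow\quad t_1\in\ZZ\, ,\quad t_2=t_3\, .
\ee
By strong approximation\cite{shimura}, an indefinite $T$ with $N>0$ is
determined up to $GL(3,\cO)$ by its exponents at all primes. For $g=1$ the
same statement holds for the group $E_{6(6)}(\ZZ)$\cite{krut}.

Suppose that a pair of exponents $t\le t'$ is given at each prime, with
$t=t'$ if they are not integers. It is realized by the block
\be \label{e16}
\begin{pmatrix} b&\xi\\ \bar\xi&0\end{pmatrix},\qquad
|\xi|^2=M=\prod_r r^{t+t'}\, ,\qquad v_r(\xi)=t\ \ (r\ne p)\, ,\qquad
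b=p^{\lceil t\rceil}M'\, ,
\ee
where $M'$ is the part of $M$ prime to $p$. For $g\neq1$ such a $\xi$
exists because $\cO$ has class number one. For $g=1$ we take $\xi$ diagonal
in the Zorn matrix description of $\OO$. It follows that every class
contains a matrix with $T_{12}=T_{13}=0$. Since $\cO$ is Euclidean for
$g\neq1$, an element of $GL(3,\cO)$ is a product of elementary matrices and
a matrix ${\rm diag}(\epsilon,1,1)$, and the last factor fixes this
representative. Matrices with the same exponents are therefore related by
$G_g$.

For the vector \refb{e13}, the conditions in \refb{e8} and the number $m$
become
\be \label{e17}
\delta|k'\, ,\qquad \delta|T\, ,\qquad k'\delta|T^\#\, ,\qquad
k'^2\delta|N\, ,
\ee
\be \label{e18}
m=\min\left\{2\kappa-1,\ 2t_1,\ 2(t_1+t_2-\kappa)+1,\
2(t_1+t_2+t_3-2\kappa)+2\right\}\, .
\ee
The other entries $\ell$, $\ell T$ and $\ell^2-N$ of \refb{e3} and
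\refb{e4} impose nothing further once $k|\ell$ and these conditions hold.
We use \refb{e17} and \refb{e18} to define $d'_g$ also for $\Delta\le0$.

If $g=1$ and $\psi=1$, then $\delta=1$. At a prime dividing $\chi/2$, both
$N$ and $\ell$ are divisible by that prime, so $T$ is primitive there. From
\refb{e13} and $(T^\#)^\#=NT$ we then see that $2k|\chi$ implies $k|\ell$
and $k^2|N$. Thus \refb{e11} reduces to the formula of \cite{0804.0651}.

Let us now consider $\Delta<0$, where there are no single centered states.
Counting zero modes as in \cite{0803.1014} shows that $d_g$ can jump only
when $q=q_++q_-$ with both $q_\pm$ half-BPS. This requires $\Delta=-k^2$,
where $k$ is the symplectic product of the two charges, and then
$q_\pm=(q\pm\wt q/k)/2$. For $\Delta<0$ we define $d_g$ on the side of the
wall where this bound state exists. With this convention $d_g$ is $G_g$
invariant for all $\Delta$.

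Let $\wt y$ be the fugacity for twice the helicity. Apart from the
universal ${\cal N}=2$ factor, the character of a half-BPS multiplet is
\be \label{e19}
F(\wt y,g)=(\wt y-2+\wt y^{-1})^2\,(\wt y-\zeta-\zeta^{-1}+\wt y^{-1})\, ,
\ee
and that of the basic 1/8 BPS multiplet is $F^2$. By \cite{1011.1258} (see
also \cite{0803.3857}), the centers can be treated as distinguishable
particles if a center of charge $q'$ is given the weight
\be \label{e20}
\sum_{\delta|q'}{1\over\delta}\,
{\wt y-\wt y^{-1}\over\wt y^{\delta}-\wt y^{-\delta}}\,
F(\wt y^\delta,g^\delta)\, .
\ee
Here $g^\delta$, like $\wt y^\delta$, comes from the cyclic permutation of
$\delta$ identical particles. As $\wt y\to1$, the ratio of \refb{e20} to
$F(\wt y,g)$ tends to $\sigma(q')=\sum\delta^h$, summed over the divisors
of $q'$ that are prime to $p$. Terms with more than two centers vanish
faster than $F^2$. Hence
\be \label{e21}
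d_g(q)=k\,\sigma(q_+)\,\sigma(q_-)
\ee
if $q_\pm$ are integral, and $d_g(q)=0$ otherwise.

By \refb{e13}, the vectors $q_\pm$ are integral precisely when $k|\ell$,
$k|T^\#$ and $k^2|N$. In that case $\ell=(2j+1)k$ and $N=j(j+1)k^2$ for an
integer $j$, and
\be \label{e22}
q_+=\big(-j,\,T^\#/k,\,-(j+1)T,\,(j+1)^2k\big)\, ,\qquad
q_-=\big(j+1,\,-T^\#/k,\,jT,\,-j^2k\big)\, .
\ee
The numbers $\gcd(q_+)$ and $\gcd(q_-)$ are coprime, and their product is
$\gcd\{k,T,T^\#/k,N/k^2\}$. Therefore $\sigma(q_+)\sigma(q_-)=\nu(k)$.

On the other hand, the only non-zero coefficients with negative argument
are $\wh c(-1)=c_X(-1)=1$, so only this value of $k$ contributes to $d'_g$.
It remains to check that for $\kappa\ge1$ the condition $m\ge0$ implies
integrality at $p$; the converse is clear. The condition gives
$v(N)\ge2\kappa-1$ and $t_1+t_2\ge\kappa-{1\over2}$. The relation
$4N/k^2=(\ell/k)^2-1$ improves the first inequality to $v(N)\ge2\kappa$,
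for both $p=2$ and $p=3$. Then \refb{e15} excludes
$t_1+t_2=\kappa-{1\over2}$. Thus $d_g=d'_g$ whenever $\Delta<0$.

Next we take $N>0$ and $t_1=0$ at every prime. By \refb{e16}, $T$ is then
equivalent to a matrix of the form
\be \label{e23}
T=\begin{pmatrix}-n&0&s\\ 0&-1&0\\ \bar s&0&Q_1\end{pmatrix},\qquad
Q_1>0\, ,\qquad N=nQ_1+|s|^2\, .
\ee
This describes $Q_1$ fundamental strings bound to one five-brane. Exciting
the monopole or the five-brane breaks further $g$-invariant supercharges,
so they remain in their ground states\cite{0803.1014,2612.35619}. The index
then comes from the symmetric product of $Q_1$ copies of the $T^4$ sigma
model, with $g$ acting on the left-movers. As in \cite{9903163,9608096},
the right-moving zero modes allow only $k$ identical long strings,
cyclically permuted, with $k$ dividing $Q_1$, $n$ and $\ell$. These
contribute $k$ times the trace of $g^k$ on a single long string, whose
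Narain charge $\lambda$ obeys $\lambda+g\lambda+\cdots+g^{k-1}\lambda=s$.

For $g=1$ this gives $k\,\wh c(\Delta/k^2)$ if $k|s$, in agreement with
\refb{e11}. For $g\ne1$ and $p\nmid k$, the charge $\lambda=s/k$ must lie
in $\cO$, and the trace is a coefficient of
\be \label{e24}
\phi_g=(2-\zeta-\zeta^{-1})\,
{\vartheta_1(z+{1\over p}|\tau)\,\vartheta_1(z-{1\over p}|\tau)\over
\vartheta_1({1\over p}|\tau)\,\vartheta_1(-{1\over p}|\tau)}=X+Z\, .
\ee
The last equality holds because the weak Jacobi forms of weight zero and
index one for $\Gamma_0(p)$ form a two dimensional space, in which a form
is fixed by its leading term. For $p|k$ we have $g^k=1$. The right-moving
part $s/k$ of $\lambda$ must lie in $\cO^*$, and the left-moving part is
summed over the class glued to it. This gives $k\,c_X(\Delta/k^2)$. For
\refb{e23} we have $t_2=v_r(Q_1,n,s)$, and every allowed term of \refb{e10}
with $\kappa\ge1$ has $m=0$. So these are exactly the terms of \refb{e10},
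and $d_g=d'_g$ for all such $T$.

To go beyond these charges we fix a block \refb{e16} and consider the
family
\be \label{e25}
T(n,\eta)=\begin{pmatrix}-n&\eta&0\\ \bar\eta&b&\xi\\
0&\bar\xi&0\end{pmatrix},\qquad n\in\ZZ\, ,\quad
\eta\in\cO/\cO\bar\xi\, .
\ee
It has $N=nM$, and the independent non-zero entries of $T^\#$ are, up to
signs,
\be \label{e26}
M\, ,\qquad nb+|\eta|^2\, ,\qquad \eta\xi\, ,\qquad n\xi\, .
\ee
Denoting the average over $\eta$ by $\langle~\rangle$, we define
\be \label{e27}
\Phi(\tau,z)=\sum_{n,\ell}\big\langle d_g(T(n,\eta),\ell)\big\rangle\,
e^{2\pi i(n\tau+\ell z)}\, ,
\ee
and we define $\Phi'$ in the same way using $d'_g$. We shall show that both
are weakly holomorphic Jacobi forms of weight $2-h$ and index $M$ for
$\Gamma_0(p)$.

For $\Phi$ this follows from our third input. The monopole and the block
\refb{e16} form a five dimensional string with a primitive charge $P$,
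wound on $S^1$ and described by a $(0,4)$ superconformal field
theory\cite{9711053}. This string does not split at generic $g$-invariant
moduli, which include Wilson lines along $\wt S^1$. A splitting would need
a non-zero vector in $P^\perp$ with no right-moving part. This is not
generic, because the group $USp(4,2)$ that moves these moduli acts
irreducibly on the invariant part of $P^\perp$ and on its complement. For
$g=1$ the group is $F_{4(4)}$, acting on the {\bf 26}.

The symmetry $g$ is also free of anomalies on this string. An anomaly would
shift the momentum of the string in the ${\cal N}=6$ orbifold by a fraction
depending on $P$. The charges of the orbifold form a lattice, so this shift
is additive in $P$. It vanishes for the symmetric products considered
above, whose charges and their duals generate all invariant $P$.

The twisted elliptic genus therefore has the usual theta
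decomposition\cite{0607010,0608059,0702146}. The series
$\sum d_g\,e^{2\pi i\tau\Delta/4M}$, one for each class of charges modulo
spectral flow, form a vector valued modular form for $\Gamma_0(p)$. It
transforms in the Weil representation of the lattice of invariant spectral
flows. Its polar terms are given by \refb{e21}, since the two centered
states exist in the region where the string description
applies\cite{0702146}. For $g=1$ there are 12 left-moving goldstinos, three
non-compact bosons and 14 left-moving charges, so the weight is
$6-{3\over2}-7=-{5\over2}$. For $g\ne1$ only 8 of these goldstinos and 6 of
these charges are invariant, and the weight is $4-{3\over2}-3=-{1\over2}$.
The right-moving weights cancel in both cases, and the results agree with
the symmetric products.

Since there is a single monopole, the lattice of spectral flows is, up to
signs, the orthogonal sum of three pieces. The first has rank one, is
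conjugate to $\ell$ and gives the index $M$. The second is the sum of $\cO$
and a hyperbolic plane. It has level $p$, so its zero component is modular
for $\Gamma_0(p)$. The third is $\cO^2$, with the quadratic form
$b|\lambda_1|^2+\Tr(\lambda_1\xi\bar\lambda_2)$. Its flows shift
$(T_{12},T_{13})$ by $(\lambda_1b+\lambda_2\bar\xi,\ \lambda_1\xi)$. This
lattice is contained in the even unimodular lattice $\lambda_1\in\cO$,
$\lambda_2\bar\xi\in\cO^*$, and the sum over the cosets of a lattice in a
unimodular overlattice is invariant under the Weil representation. The
cosets that contain physical charges are precisely those in \refb{e25}.
Multiplying by the theta functions of index $M$, we conclude that $\Phi$ is
a Jacobi form of the stated type.

For $\Phi'$ we compute the average directly. It factorizes over the primes
dividing $M$. Consider first a prime $r\neq p$, and let $\mu$, $a$, $e$,
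$\kappa$, $j$ be the $r$-adic valuations of $M$, $\xi$, $n$, $k$, $\delta$.
Here $b\equiv0$ modulo $r^\mu$. We can choose coordinates
$\eta=(\eta_1,\eta_2)$, with $\eta_i\in\ZZ_r^h$, in which
$|\eta|^2=\eta_1\cdot\eta_2$ and $\eta\xi=(r^a\eta_1,r^{\mu-a}\eta_2)$. Put
\be \label{e28}
s_1=\max(0,\kappa-a)\, ,\qquad s_2=\max(0,\kappa-\mu+a)\, ,\qquad
i=j+s_1+s_2\, ,\qquad t=\kappa-i\, .
\ee
The conditions in \refb{e17} that do not involve $\eta$ are equivalent to
\be \label{e29}
0\le t\le a\, ,\qquad 0\le i\le\min(e,\ \mu-2t)\, .
\ee
The others say that $\eta_1=r^{j+s_1}\eta_1'$ and
$\eta_2=r^{j+s_2}\eta_2'$ with $r^t|\eta_1'\cdot\eta_2'$. They hold for a
fraction $r^{-h(i+j)-t}\,\omega(r^t)$ of all $\eta$, where $\omega(u)/u$
denotes the fraction of $\eta$ whose norm is divisible by $u$. Multiplying
by $k\delta^h$ gives $r^{i(1-h)}\omega(r^t)$. The factor $r^{i(1-h)}$ and
the range of $i$ are those of the Hecke operator $V_{r^{\mu-2t}}$ in weight
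$2-h$\cite{EZ}. Hence
\be \label{e30}
\Phi'=\sum_{u|\xi,\ (u,p)=1}\omega(u)\,U_uV_{M'/u^2}\,\Phi_p\, ,
\ee
where $U_uf(\tau,z)=f(\tau,uz)$. For $g=1$ we have $\Phi_p=\phi_{-2,1}$,
and this proves the claim. For $g\ne1$, $\Phi_p$ is the series obtained by
averaging at $p$ alone, and we must show that it is a Jacobi form.

Now let $\mu=v(M)$, $a=v(b)$ and $e=v(n)$. For $\kappa\ge1$ put
$e'=e-\max(0,2\kappa-1-\mu)$. By \refb{e18} and \refb{e26}, the inequality
$m\ge j$ for $j\ge0$ requires
\be \label{e31}
j\le\min(2\kappa-1,2a)\, ,\quad R\equiv\kappa+\lfloor j/2\rfloor\le\mu\, ,
\quad e'\ge\lceil j/2\rceil\, ,\quad p^R\,\big|\,nb+|\eta|^2\, .
\ee
These conditions are also sufficient. They give $v(\xi)=\mu/2\ge j/2$, and
the two lower bounds on $e$ give $v(n\xi)\ge\kappa+(j-1)/2$. The last
condition gives $2v(\eta)\ge\min(R,e+a)$, from which $v(\eta)\ge j/2$ and
$v(\eta\xi)\ge\kappa+(j-1)/2$ follow.

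The norm maps the units of $\cO\otimes\ZZ_p$ uniformly onto the units of
$\ZZ_p$, and $\cO/\pi\cO$ has $p^2$ elements. So the last condition in
\refb{e31} holds for a fraction $p^{-R}\rho_R(e+a)$ of all $\eta$, where
\be \label{e32}
\rho_R(t)=\begin{cases}p^{-R}&t\ge R\, ,\\
(1+p^{-1})\,p^{-t}&t<R\, .\end{cases}
\ee
Writing $[~\cdot~]$ for 1 if a statement is true and 0 otherwise, we have
\be \label{e33}
\rho_{R-1}(t)-\rho_R(t)=p^{-R}D_R(t)\, ,\qquad
D_R(t)\equiv p\,[t\ge R]-[t\ge R-1]\, .
\ee
The coefficient of $c_Z$ in the bracket of \refb{e10} is
$-\sum_{j=1}^m(-p)^j$. We pair the terms $j=2i-1$ and $j=2i$ and use
\refb{e33}. The term $k=p^\kappa$ of $\Phi_p$ then has the coefficient
$\cX\,c_X+\cZ\,c_Z$, evaluated at $\Delta/p^{2\kappa}$. It vanishes unless
$p^\kappa|\ell$, $\kappa\le\mu$ and $e'\ge0$, and otherwise
\begin{align} \label{e34}
\cX&=\rho_\kappa(e+a)\, , \nonumber\\
\cZ&=p^{-\kappa}\sum_{i=1}^{\min(i_0,a,e')}D_{\kappa+i-a}(e)
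+p^{i_0+1}\rho_{\kappa+i_0}(e+a)\,[\min(a,e')>i_0]\, ,
\end{align}
with $i_0=\min(\kappa-1,\mu-\kappa)$.

We compare this with two operators that preserve Jacobi forms of weight
zero for $\Gamma_0(p)$. The first is
$Wf=p^{-1}\sum_{\beta\bmod p}f\big((\tau+\beta)/p,z\big)$. The second,
defined for $\mu\ge1$, is the sum over the double coset of
$\left(\begin{smallmatrix}0&-1\\p^\mu&0\end{smallmatrix}\right)$. The
representatives of this double coset are
$\left(\begin{smallmatrix}-pc&-1\\p^\mu&0\end{smallmatrix}\right)$ with $c$
modulo $p^{\mu-1}$. Bringing those with $c\neq0$ to triangular form, we get
\be \label{e35}
\cB_\mu f=(f|S)(p^\mu\tau,p^\mu z)+\sum_{i=1}^{\mu-1}\
\sum_{\beta\bmod p^{\mu-i},\ p\nmid\beta}
f\Big({p^i\tau+\beta\over p^{\mu-i}},\,p^iz\Big)\, ,
\ee
where $(f|S)(\tau,z)=e^{-2\pi iz^2/\tau}f(-1/\tau,z/\tau)$. The sum over
$\beta$ has the Fourier coefficients
$p^{\mu-i-1}D_i(e)\,c_f(\Delta/p^{2i})$, supported on $p^i|\ell$. Poisson
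resummation in \refb{e5} gives
\be \label{e36}
c_{Z|S}=c_Z+{1\over p}\,c_X\, ,\qquad
c_{X|S}=-{1\over p}\,c_X\times
\begin{cases}p+1&\hbox{for fractional arguments,}\\
1&\hbox{otherwise.}\end{cases}
\ee
We claim that
\be \label{e37}
\Phi_p=\sum_{0\le u<\mu/2}p^{u+1-\mu}\,U_{p^u}\cB_{\mu-2u}f_u
+\sum_{0\le\kappa\le\mu/2}U_{p^\kappa}W^{\mu-2\kappa}f'_\kappa\, ,
\ee
\be \label{e38}
f_u=\begin{cases}Z&u<a\, ,\\ -p^{u-a}X&u\ge a\, ,\end{cases}\qquad
f'_\kappa=\begin{cases}p^{-\kappa}(X+Z)&\kappa\le a\, ,\\
p^{-a}X&\kappa>a\, .\end{cases}
\ee

To check this, fix $\kappa\ge1$ and put $u_0=\mu-\kappa$; the case
$\kappa=0$ is immediate. Each $u<\min(\kappa,u_0)$ contributes
$p^{-\kappa}D_{\kappa-u}(e)\,c_{f_u}$ to the right hand side of \refb{e37}.
If $2\kappa\le\mu$ there is also the term $c_{f'_\kappa}$. If
$\mu<2\kappa\le2\mu$ there is instead the term
$p^{1-\kappa}c_{f_{u_0}|S}$, supported on $e'\ge0$, whose argument is
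fractional precisely when $e'=0$. By \refb{e33}, for $u_1\ge a$,
\be \label{e39}
-\sum_{u=a}^{u_1-1}p^{u-a-\kappa}D_{\kappa-u}(e)
=\rho_\kappa(e+a)-\rho_{\kappa-u_1+a}(e+a)\, .
\ee
There are three cases.
\begin{enumerate}

\item
Suppose $i_0\ge a$. The last term of $\cZ$ is absent, and the bound
$i\le e'$ can be dropped because $D_{\kappa+i-a}(e)$ vanishes beyond it.
Thus $\cZ$ is the sum of the terms with $u=a-i<a$. The terms with $u\ge a$
give \refb{e39} with $u_1=\min(\kappa,u_0)$. If $2\kappa\le\mu$, the
remaining term is $p^{-a}c_X$. If $2\kappa>\mu$, it is
$p^{u_0-a-\kappa}c_X$ for $e'\ge1$ and $p+1$ times this for $e'=0$. Either
way it equals $\rho_{\kappa-u_1+a}(e+a)\,c_X$, so the total is $\cX\,c_X$.

\item
Suppose $i_0<a$ and $2\kappa\le\mu$, so that $\kappa\le a$. Then
\refb{e34} gives $\cX=p^{-\kappa}$ and
$\cZ=p^{-\kappa}\big(p\min(\kappa,e)-\min(\kappa-1,e)\big)$. The right hand
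side is $p^{-\kappa}\big(c_X+c_Z+\sum_{i=1}^\kappa D_i(e)\,c_Z\big)$, which
is the same.

\item
Suppose $i_0<a$ and $2\kappa>\mu$, so that $u_0<a$. Then \refb{e34} gives
$\cX=p^{-\kappa}$ and
$\cZ=p^{-\kappa}\big(p\min(u_0+1,e')-\min(u_0,e')\big)$. The right hand
side is $p^{-\kappa}\big(c_X+p\,c_Z+\sum_{i=2}^{u_0+1}D_i(e')\,c_Z\big)$.
This agrees for $e'\ge1$, and also for $e'=0$, where $c_Z$ vanishes.

\end{enumerate}
This proves \refb{e37}, and hence that $\Phi'$ is a Jacobi form.

We can now complete the derivation. For an indefinite $T$ with $N>0$, let
$M=\gcdg(T^\#)$. We prove that $d_g=d'_g$ for all $\ell$, by induction on
$M$ and, for fixed $M$, on $\prod_rr^{t_1}$. The case in which all $t_1$
vanish has been settled, so we may assume that $t_1>0$ at some prime $r$.
Choose the block \refb{e16} with exponents $t=t_1$ and $t'=v_r(M)-t_1$ at
every prime.

The matrix $T$ is equivalent to a member of the family \refb{e25} with
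$n=N/M$. If $t_1+t_2$ is an integer at $p$, we take $\eta=0$. Otherwise we
take $\eta\equiv0$ modulo $M'$, with $|\eta|^2\equiv-nb$ modulo $p^{v(M)}$.
In both cases \refb{e14}, \refb{e15} and \refb{e26} show that the exponents
are those of $T$.

For every member $T'$ of the family with $n>0$, the number
$\gcdg(T'^\#)$ divides $M$, and $t'_1\le t_1$ at every prime. By induction
we therefore have $d_g=d'_g$ for $T'$, unless $\gcdg(T'^\#)=M$ and
$t_1'=t_1$ at every prime. The members that remain have two properties.
First, $r|n$, since $n$ is a diagonal entry and $t_1>0$ at $r$. Second, for
a given $n$ they are all equivalent. Indeed, the only freedom is whether
$t'_1+t'_2$ at $p$ equals $v(M)$ or $v(M)-{1\over2}$. The first possibility
gives $v(nM)\ge2v(M)-t_1$, while the second gives $v(nM)=2v(M)-t_1-1$ by
\refb{e15}.

Consequently the Jacobi form $\Psi=\Phi-\Phi'$ has no terms with
$\Delta<0$, and all its terms have $r|n$. Its coefficient at $n=N/M$ is a
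positive multiple of $d_g-d'_g$ for our charge vector. It is therefore
enough to show that $\Psi=0$. We do this by a version of an argument of
Atkin and Lehner\cite{AL}, using the invariance of $\Psi$ under
$\tau\to\tau+1/r$.

If $r\ne p$, this translation lies in the double coset
$\Gamma_0(p)\,{\rm diag}(r,r^{-1})\,\Gamma_0(p)$. Then $\Psi(r^2\tau,rz)$
is proportional to $\Psi(\tau,z)$, so every $n$ and $\ell$ that occurs is
divisible by all powers of $r$. Thus $\Psi$ is constant, and it vanishes
because its index is positive.

If $r=p$, the translation and $\Gamma_0(p)$ generate a conjugate of
$SL(2,\ZZ)$, which has a single cusp. The absence of terms with $\Delta<0$
then holds at every cusp. The theta components of $\Psi$ are holomorphic
modular forms of weight $-{1\over2}$, and so they vanish. This establishes
\refb{e10} and \refb{e11}.

As an illustration take $p=2$, $\ell=0$ and $\Delta=16$. The coefficients
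needed are $\wh c(16)=-684$, $\wh c(4)=-12$, $c_{\phi_g}(16)=28$,
$c_X(4)=-60$ and $c_Z(4)=56$. The last column below gives the indices of
the $g$-even and $g$-odd states.
\[
\begin{array}{c|cccc|cc|c}
T&\psi&\chi&\psi_g&\chi_g&d_1&d_g&({\rm even},{\rm odd})\\ \hline
{\rm diag}(-1,-1,4)&1&2&1&2&-684&28&(328,356)\\
{\rm diag}(-1,-2,2)&1&4&1&4&-708&-92&(400,308)\\
(-2)\oplus\left(\begin{smallmatrix}0&\pi\\ \bar\pi&0\end{smallmatrix}\right)
&1&4&2&4&-708&132&(288,420)
\end{array}
\]
The last two charges have the same $\Delta$, $\psi$ and $\chi$, but $g$
acts differently on their states. This effect is not suppressed at large
charge. By \refb{e36}, $\phi_g|S$ has no polar term, so the $k=1$ term of
\refb{e10} is of order $e^{\pi\sqrt\Delta/p}$, as expected from
\cite{0911.1563}. But $X|S$ and $Z|S$ do have polar terms, so the $k=p$
term is of the same exponential order.

The terms containing $c_Z$ with $\kappa\ge1$ have no counterpart in the
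symmetric product. The simplest of them can be checked by an independent,
though heuristic, argument. For $\xi=\pi$ and $n=\eta=0$, our formula gives
\be \label{e40}
\sum_\ell d_g\,y^\ell=(y-\zeta-\zeta^{-1}+y^{-1})+p\,(y^p-2+y^{-p})
+{12p^2\over p+1}\, .
\ee
The first two terms vanish at $y=\zeta$, as the free fermions of a single
six dimensional string would require. The last term does not, and equals 16
for $p=2$ and 27 for $p=3$. Now the string charge $\pi$ can be written as
$\lambda+\cdots+g^{p-1}\lambda$ with $\lambda\in\OO$ null. Up to the action
of $g$, there are four ways to do this for $p=2$ and one for $p=3$. Each
describes $p$ half-BPS strings that are bound to the monopole and permuted
by $g$. A single such string has the zero mode character
$(\wt y-2+\wt y^{-1})^2$, and the permutation replaces $\wt y$ by
$\wt y^p$. In our normalization each configuration therefore contributes
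$p^4/(2-\zeta-\zeta^{-1})$ in magnitude. The totals are again 16 and 27.

We have not treated charges with $\gcdg(q)>1$. For $g\ne1$ these include
some primitive vectors, for which no invariant frame has a single KK
monopole. Another natural extension is to the ${\cal N}=6$ orbifolds
themselves. Their dyons are counted by the expansion of the same elliptic
genera at the other cusp of $\Gamma_0(p)$. Equations \refb{e30} and
\refb{e37} should then help to extend the results of \cite{2612.35619} to
general charges and to the $\ZZ_3$ orbifold.

\end{document}
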